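\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{Extended Tamari Parts of Higher Bruhat Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three color decomposition extracts from the higher Bruhat order $B(N,n)$ the higher Tamari
order $T(N,n)$ and its dual. We determine when these can be enlarged to $T(N+2,n+2)$ and its dual.
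The relevant projection, due to Kapranov and Voevodsky, is a quotient map if $n\leq 3$ or
$N\leq 2n+2$, and in the latter range it has a monotone right inverse. In all other cases it is
not surjective. This disproves the surjectivity conjecture of Kapranov and Voevodsky and gives
its exact range of validity. As an application, the $(N+2)$-gon equation is obtained as a
reduction of the $(N-1)$-simplex equation, without a compatibility condition.
\end{abstract}

\section{Introduction}
The \emph{Yang--Baxter equation} and the \emph{pentagon equation},
\begin{gather*}
 \cR_{12}\cR_{13}\cR_{23}=\cR_{23}\cR_{13}\cR_{12},\qquad
 \cT_{12}\cT_{13}\cT_{23}=\cT_{23}\cT_{12},
\end{gather*}
belong to the families of \emph{simplex} and \emph{polygon equations}, respectively. The first
family is governed by the higher Bruhat orders $B(N,n)$ of Manin and Schechtman~\cite{MS}. The
second was introduced by Dimakis and M\"uller-Hoissen~\cite{DMH} and rests on their
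\emph{three color decomposition}. Each element of $B(N,n)$ splits into a blue, a red and a green
part. The blue parts form the higher Tamari order $T(N,n)$, and the red parts form its dual.
Accordingly, the $(N-1)$-simplex equation reduces to the $N$-gon equation, the dual $N$-gon
equation, and a mixed equation.

Two later developments are relevant here. Williams~\cite{W1} proved that $T(N,n)$ is the first
higher Stasheff--Tamari order~\cite{ER,KV} on \emph{all} triangulations of the cyclic polytope
with $N$ vertices in dimension $n-1$. More precisely, taking the blue part is a \emph{quotient
map} onto that order: it is monotone and surjective, and the images of relations generate the
order of the target. Surjectivity goes back to Rambau and Santos~\cite{RS}. On the side of the
equations, Mihalache and Mochida~\cite{MM}, extending~\cite{KS}, showed that the same three
equations also produce solutions of the $(N-2)$-simplex equation.

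The blue part forgets a great deal. It turns the permutahedron $B(4,1)$ into a tetrahedron,
although there is a classical projection of $B(4,1)$ onto the associahedron $T(6,3)$. Kapranov
and Voevodsky~\cite{KV} extended the latter to a map
\begin{gather*}
 \kappa\colon\ B(N,n)\longrightarrow T(N+2,n+2)
\end{gather*}
and asserted that it is always surjective. Rambau~\cite{Ram} constructed such a map explicitly.
Thomas~\cite{Tho} identified the two constructions, showed that the projection to the smaller
Tamari order factors through $\kappa$, and proved surjectivity for $n\leq2$. For $n=2$, Gorsky
and Williams~\cite{GW} showed that $\kappa$ is a contraction of posets. The general assertion is
recorded as an open conjecture in~\cite{W1}, and we know of no later solution.

We settle this question for all $N$ and $n$ (Theorem~\ref{thm:main}). If $n\leq3$ or
$N\leq2n+2$, then $\kappa$ is a quotient map. In this range the Tamari orders in the results
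of~\cite{DMH} and~\cite{W1} can thus be enlarged from $T(N,n)$ to $T(N+2,n+2)$. The range
includes all the orders $B(N,N-2)$ that underlie simplex equations. Outside it, $\kappa$ is not
surjective. The first failure is $B(11,4)\to T(13,6)$.

Section~\ref{sec:orders} expresses $\kappa$ in terms of colors and states the theorem.
Section~\ref{sec:lift} proves its positive parts, and Section~\ref{sec:obs} constructs the
counterexamples. Section~\ref{sec:eqs} contains the application to simplex and polygon equations,
and Section~\ref{sec:concl} some final remarks. Appendix~\ref{app} derives from the smallest
counterexample that the two higher Stasheff--Tamari orders of~\cite{ER} differ. This is
incompatible with the main theorem of~\cite{W2}, which is not used in this work.

\section{Bruhat orders and their Tamari parts}
\label{sec:orders}
The first two subsections collect known material in the form needed later. The third introduces
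$\kappa$. Intervals consist of integers, $[N]=[1,N]$, and we omit braces around single elements.

\subsection{Signs and colors}
Let $V$ be a finite set of integers. A \emph{signotope} of rank $k$ on $V$ (the term is
from~\cite{FW}) is a map $\psi\colon\binom Vk\to\{+,-\}$ such that, for each
$X=\{x_0<\dots<x_k\}\subset V$, the \emph{packet sequence}
\begin{gather*}
 \psi(X\sm x_0),\ \psi(X\sm x_1),\ \dots,\ \psi(X\sm x_k)
\end{gather*}
changes sign at most once. According to~\cite{Zie}, $B(N,n)$ is the set of signotopes of rank
$n+1$ on $[N]$, where $+$ marks the inversions. A covering relation changes one value from $-$
to $+$. Hence $\psi\mapsto-\psi$ reverses the order.

The \emph{halves} of $Z=\{z_0<\dots<z_j\}$ are $Z^+=\{z_j,z_{j-2},\dots\}$ and $Z^-=Z\sm Z^+$.
We say that $F$ \emph{alternates} on $Z$ with sign $\sigma$ if $F\cap Z=Z^\sigma$. We call $F$
\emph{compatible} with $\psi$ if $\psi(Z)=\sigma$ whenever this happens for a $k$-set $Z$.
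For $|J|=k-1$ and $y\in V\sm J$, let
\begin{gather*}
 \eps_J(y)=(-1)^{|\{x\in J\colon x>y\}|}\,\psi(J\cup y).
\end{gather*}
Thus $\eps_J(y)=+$ if and only if $y$ lies in the half of $J\cup y$ with sign $\psi(J\cup y)$.
In the terminology of~\cite{DMH}, $J$ is \emph{blue} if all $\eps_J(y)$ are $-$, \emph{red} if all
are $+$, and \emph{green} otherwise.

\begin{lem}\label{lem:cube}
If $F\sm J=\{y\colon\eps_J(y)=+\}$, then $F$ is compatible with $\psi$.
\end{lem}

\begin{proof}
Let $F\cap Z=Z^\sigma$. We use induction on $|Z\sm J|$, for all such $F$ at once. If $Z=J\cup y$,
the claim is the definition of $\eps_J(y)$. Otherwise choose $x\in J\sm Z$, and set
$Z_y=(Z\sm y)\cup x$ for $y\in Z\sm J$. In passing from $Z$ to $Z_y$, precisely the elements
between $x$ and $y$ change their half. Since $F\cap J$ may be modified freely, induction gives
$\psi(Z_y)=\sigma$ if no element of $Z\sm(J\cup y)$ lies between $x$ and $y$, and
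$\psi(Z_y)=-\sigma$ if all of them do.

Consider the packet sequence of $Z\cup x$. If $Z\sm J$ has elements on both sides of $x$, the two
nearest ones place $\psi(Z)$ between two entries $\sigma$. If not, the nearest and the farthest
one show that $\psi(Z),\sigma,-\sigma$ occur in this order or its reverse. In both cases
$\psi(Z)=\sigma$.
\end{proof}

\subsection{Triangulations}
Let $C(V,D)$ be the convex hull of the points $(t_v,t_v^2,\dots,t_v^D)$, $v\in V$, where $t_v$
increases with $v$. The minimal affine dependences of these points are supported on the
$(D+2)$-sets $Z$, and have opposite signs on $Z^+$ and $Z^-$. Two simplices intersect in a common
face unless they contain opposite halves of such a set, and the triangulations of $C(V,D)$ do not
depend on the $t_v$ (see~\cite{Ram}). The \emph{flip} at $Z$ replaces the simplices $Z\sm z$,
$z\in Z^+$, by the simplices $Z\sm z$, $z\in Z^-$. It removes the face $Z^-$ and creates the face
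$Z^+$.

We use the following result~\cite[Theorems A and B]{W1}. The blue elements of a signotope $\Psi$
of rank $D+2$ on $V$ are the maximal simplices of a triangulation $\Delta(\Psi)$ of $C(V,D)$.
Every triangulation arises in this way, and $T(|V|,D+1)$ is the set of these triangulations, with
the flips as covering relations.

We say that $\Psi$ \emph{supports} $F$ if $Z^\sigma\subset F$ implies $\Psi(Z)=\sigma$.

\begin{lem}\label{lem:faces}
Let $\Delta$ be a triangulation of $C(V,D)$, and $\varnothing\neq F\subset V$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $F$ is a face of $\Delta$ if and only if there is no $(D+2)$-set with one half
contained in $F$ and the other half a face of $\Delta$.
\item[$(b)$] $F$ is a face of $\Delta(\Psi)$ if and only if $\Psi$ supports $F$.
\item[$(c)$] Let $\pi\colon V\to V'$ be a monotone surjection, $|V'|>D$. The images of those
maximal simplices of $\Delta$ on which $\pi$ is injective form a triangulation $\pi\Delta$ of
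$C(V',D)$, and $\pi$ maps faces of $\Delta$ to faces of $\pi\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The condition is clearly necessary. The barycenter of $F$ lies in the relative interior of a
face $G$. If $G\neq F$, we obtain a nonzero affine dependence that is positive only on $F$ and
negative only on $G$. It has at least $D+1$ sign changes, so the condition fails.

(b) By Lemma~\ref{lem:cube}, all subsets of a blue element are compatible with $\Psi$. Hence
$\Psi$ supports every face. The converse now follows from (a).

(c) Let $t_v$ tend to $\pi(v)$. The limits of the simplices of $\Delta$ cover $C(V',D)$, and those
of full dimension suffice. If the images of two faces contained opposite halves of a $(D+2)$-set,
then, choosing preimages, so would the faces themselves. Hence $\pi\Delta$ is a triangulation, and
the last claim follows from (a).
\end{proof}

Contractions as in (c) appear in~\cite{RS} and, for arbitrary vertices, in~\cite{W2}.

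\subsection{Extension of the red and blue parts}
From now on, $1\leq n<N$, $D=n+1$ and $I=[0,N+1]$. Let $Z^\circ$ denote $Z$ without its smallest
and largest element. For $\psi\in B(N,n)$ we set
\begin{gather*}
 \tilde\psi(Z)=\psi(Z^\circ),\quad Z\in\binom{I}{D+2},\qquad\qquad
 \kappa(\psi)=\Delta(\tilde\psi)\in T(N+2,n+2).
\end{gather*}
The packet sequence of $\tilde\psi$ on $X$ is that of $\psi$ on $X^\circ$ with the first and last
entry doubled, so $\tilde\psi$ is indeed a signotope.

\begin{prop}\label{prop:kappa}
$(a)$ Let $J\in\binom{[N]}n$ and $l,u\in I$ with $l<\min J$, $u>\max J$. Then $l\cup J\cup u$
belongs to $\kappa(\psi)$ if and only if
\begin{gather}\label{rule}
 \eps_J(y)=+\ \text{ for } y\in(l,u)\sm J,\qquad \eps_J(y)=-\ \text{ for } y\in\{l,u\}\cap[N].
\end{gather}
$(b)$ If $\psi'$ covers $\psi$, then $\kappa(\psi')$ equals $\kappa(\psi)$ or arises from it by a
flip.
\end{prop}

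\begin{proof}
(a) With respect to $\tilde\psi$, the sign of $l\cup J\cup u$ at $y$ is $\eps_J(l)$ for $y<l$,
$-\eps_J(y)$ for $l<y<u$, and $\eps_J(u)$ for $y>u$.

(b) Let $Y$ be the set whose sign changes, and $y\notin Y$. Since $\psi$ and $\psi'$ are both
signotopes, the packet sequence of $Y\cup y$ is constant before the entry belonging to $Y$ and has
the opposite constant value after it. Equivalently,
\begin{gather}\label{flippable}
 e(y):=\eps_{Y\sm x}(y)\quad\text{does not depend on } x\in Y.
\end{gather}
Only the signs $\eps_{Y\sm x}(x)$ change. They are $+$ for $x\in Y^-$ before the change, and for
$x\in Y^+$ after it. Suppose $e(y)=-$ for some $y$ between $\min Y$ and $\max Y$. Then $Y\sm x$
can contribute a simplex only if $y$ separates $x$ from $Y\sm x$, in which case the sign at $x$
plays no role in~\eqref{rule}. So $\kappa(\psi')=\kappa(\psi)$. Otherwise, let $l$ and $u$ be the
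nearest elements to the left and right of $Y$ with $e=-$, or $0$ and $N+1$ if there are none.
With $Z=l\cup Y\cup u$, the sets $Y\sm x$ contribute the simplices $Z\sm z$, $z\in Z^+$, before
the change, and $Z\sm z$, $z\in Z^-$, after it.
\end{proof}

\begin{rem}
Up to replacing $\psi$ by $(-1)^n\psi$, \eqref{rule} is Thomas's description of the map of Kapranov
and Voevodsky~\cite[Section 4]{Tho}, and part (b) is known from~\cite{Ram,Tho}. By~\eqref{rule},
$J$ is red if and only if $0\cup J\cup(N+1)$ belongs to $\kappa(\psi)$, and blue if and only if it
belongs to $\kappa(-\psi)$. So $\kappa(\psi)$ and $\kappa(-\psi)$ extend the red and the blue part
of $\psi$. Unlike these, they may involve the same set $J$.
\end{rem}

\begin{theorem}\label{thm:main}
The monotone map $\kappa\colon B(N,n)\to T(N+2,n+2)$ has the following properties.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $N\leq2n+2$, it has a monotone right inverse. In particular, it is a quotient map.
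\item[$(b)$] If $n\leq3$, it is a quotient map.
\item[$(c)$] If $n\geq4$ and $N\geq2n+3$, it is not surjective.
\end{enumerate}
The same holds for $\psi\mapsto\kappa(-\psi)$, as a map to the dual of $T(N+2,n+2)$.
\end{theorem}

All three parts rely on one criterion. We say that $\psi$ \emph{respects} a nonempty set
$F\subset I$ if $\psi(W)=\sigma$ for every $D$-set $W$ with
\begin{gather}\label{respect}
 W\subset[N]\cap[\min F,\max F],\qquad W\sm F=W^\sigma .
\end{gather}
In the situation of~\eqref{respect}, let $z=\min F$ if $\min W\notin F$, and $z=0$ otherwise. Let
$z'=\max F$ if $\max W\notin F$, and $z'=N+1$ otherwise. Then
\begin{gather}\label{complete}
 Z=z\cup W\cup z'\qquad\text{satisfies}\qquad Z^\circ=W,\quad Z^\sigma\subset F.
\end{gather}

\begin{lem}\label{lem:crit}
$(a)$ $\psi$ respects every face of $\kappa(\psi)$.

$(b)$ If $\psi$ respects all nonempty subsets of a $(D+1)$-set $\tau\subset I$, then
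$\tau\in\kappa(\psi)$.
\end{lem}

\begin{proof}
(a) By~\eqref{complete} and Lemma~\ref{lem:faces}(b), $\psi(W)=\tilde\psi(Z)=\sigma$.

(b) Write $\tau=l\cup J\cup u$ with $J=\tau^\circ$. Let $y\in([N]\cap[l,u])\sm J$ and $W=J\cup y$.
Choose $\sigma$ such that $y\in W^\sigma$ if and only if $y\notin\{l,u\}$. Then $F=\tau\sm W^\sigma$
contains $l$ and $u$ and satisfies~\eqref{respect}. Hence $\psi(W)=\sigma$, which is~\eqref{rule}.
\end{proof}

\section{Lifting of Tamari orders}
\label{sec:lift}
In this section we prove parts (a) and (b) of Theorem~\ref{thm:main}. The first lifting is explicit.
The second uses an extension theorem that is available in low dimensions.

\subsection{The case $N\leq2n+2$}
Let $N\leq2D$ and $c=N-D$. Then every $(D+2)$-set $Z\subset I$ satisfies
\begin{gather}\label{cut}
 \min Z\leq c<\max Z .
\end{gather}
For $W\subset[N]$, let $\hat W=W\cup\{0,N+1\}$. Let $\pi_W\colon I\to\hat W$ round each $v\leq c$
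down, and each $v>c$ up, to the nearest element of $\hat W$. This map is monotone, and
$\pi_W=\pi_W\pi_X$ for $W\subset X$.

Let $\Delta$ be a triangulation of $C(I,D)$. If $|W|=D$, then $\pi_W\Delta$ is one of the two
triangulations of $C(\hat W,D)$, so exactly one half $\hat W^\sigma$ is a face of it. We set
$\psi_\Delta(W)=\sigma$. This construction is modeled on Thomas's embedding of Tamari orders into
Bruhat orders~\cite{Tho}, which would assign to $\Delta$ an element of $B(N+1,n+1)$.

\begin{prop}\label{prop:section}
$\psi_\Delta\in B(N,n)$ and $\kappa(\psi_\Delta)=\Delta$.
\end{prop}

\begin{proof}
Let $X\in\binom{[N]}{D+1}$, and write $\pi_X\Delta=\Delta(\Phi)$ with a signotope $\Phi$ on
$\hat X$. For $x\in X$ and $W=X\sm x$, the map $\pi_W$ identifies $x$ with a neighbor $x'$ in
$\hat X$. The face $\hat W^\sigma$ of $\pi_W\Delta$ is the bijective image of a face of
$\pi_X\Delta$, which must be $(\hat X\sm x)^\sigma$ or $(\hat X\sm x')^\sigma$. Therefore
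\begin{gather*}
 \psi_\Delta(X\sm x)\in\big\{\Phi(\hat X\sm x),\ \Phi(\hat X\sm x')\big\}.
\end{gather*}
The pairs of neighbors $\{x,x'\}$ are distinct and move to the right as $x$ increases. So the packet
sequence of $\psi_\Delta$ on $X$ arises from that of $\Phi$ by omitting and repeating entries. Hence
$\psi_\Delta$ is a signotope.

Let $F$ be a face of $\Delta$, and let $W$ and $Z$ be as in~\eqref{respect} and~\eqref{complete}.
By~\eqref{cut}, $\pi_W$ sends $\min Z$ to $0$ and $\max Z$ to $N+1$. So
$\hat W^\sigma=\pi_W(Z^\sigma)$ is a face of $\pi_W\Delta$, and $\psi_\Delta$ respects $F$. By
Lemma~\ref{lem:crit}(b), the triangulation $\kappa(\psi_\Delta)$ contains $\Delta$, and thus equals it.
\end{proof}

\begin{prop}\label{prop:monotone}
The map $\Delta\mapsto\psi_\Delta$ is monotone.
\end{prop}

\begin{proof}
Let $\Delta'$ arise from $\Delta$ by the flip at $Z=\{z_0<\dots<z_{D+1}\}$, and let
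$W=\{w_1<\dots<w_D\}$. Suppose $\pi_W$ identifies $z_i$ and $z_{i+1}$. Among the simplices in $Z$,
only $Z\sm z_i$ and $Z\sm z_{i+1}$ can then survive. They have the same image, and one belongs to
$\Delta$, the other to $\Delta'$. So the sign of $W$ is unchanged. If $\pi_W$ is injective on $Z$,
the sign of $W$ changes from $-$ to $+$. By~\eqref{cut}, this happens if and only if
$(w_1,\dots,w_D)$ lies in the box $Q=I_1\times\dots\times I_D$, where
\begin{gather*}
 I_i=(z_{i-1},z_i]\ \text{ if } z_i\leq c,\qquad I_i=[z_i,z_{i+1})\ \text{ if } z_i>c.
\end{gather*}
We have to change the signs in $Q$ one at a time, passing through signotopes only.

The intervals $I_i$ are disjoint. Hence a $(D+1)$-set $X$ contains at most two members of $Q$, and
only the case of two requires attention. They differ in one coordinate $i$ and are adjacent in the
packet sequence. Moreover, $\pi_X(Z)$ is $\hat X$ with one element removed. The position of this
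element in $\hat X$ depends only on $i$, and so does $|X\cap[1,c]|$. Now $\pi_X\Delta'$ arises from
$\pi_X\Delta$ by the flip at $\pi_X(Z)$, and in $T(D+3,D+1)$ each $(D+2)$-set labels exactly one
covering relation~\cite[Section 4.1]{DMH}. Consequently, the packet sequences of $\psi_\Delta$ and
$\psi_{\Delta'}$ on $X$ depend only on $i$.

Both sequences change sign at most once, and they differ by the replacement of $(-,-)$ by $(+,+)$.
They are therefore constant before this pair and have the opposite constant value after it. So one
of the two intermediate sequences also changes sign at most once. Order $I_i$ increasingly or
decreasingly, according to whether this intermediate sequence has the sign changed at the smaller
or at the larger value of $w_i$. Any linear extension of the product order on $Q$ is then an
admissible order for the sign changes.
\end{proof}

This proves Theorem~\ref{thm:main}(a).

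\begin{exam}
For $N\geq4$, the order $T(N+2,N-1)$ is a retract of $B(N,N-3)$. These are the orders on which
\cite{DMH} visualizes the $(N+2)$-gon and the $(N-1)$-simplex equation, respectively. For $N=4$ we
recover the associahedron from the permutahedron. For $N=5$ we obtain the Edelman--Reiner
polyhedron $T(7,4)$ from the Felsner--Ziegler polyhedron $B(5,2)$.
\end{exam}

\subsection{The case $n\leq3$}
For $n=1$, $\kappa$ is the classical quotient map from the weak order to the Tamari
lattice~\cite{BW,Tho}. The following argument covers $n=2$, which is known~\cite{GW,Tho}, together
with the new case $n=3$.

Two subsets of $[N]$ are \emph{separated} if there is no $D$-set on which they alternate with
opposite signs. For $n=2$~\cite[Theorem 1.6]{LZ} and $n=3$~\cite[Theorem 1.2]{Gal}, every pairwise
separated family is contained in the vertex set of a fine zonotopal tiling of the $n$-dimensional
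cyclic zonotope. Such tilings correspond to the elements $\psi\in B(N,n)$, and their vertices are
the sets $F$ of Lemma~\ref{lem:cube} (see~\cite[Theorem 2.1]{Tho}, with the sign convention
of~\cite[Section 3.1]{W1}). Hence, for $n=2,3$,
\begin{gather}\label{purity}
 \text{all members of a pairwise separated family are compatible with some }\psi\in B(N,n).
\end{gather}
For $\varnothing\neq F\subset I$, let $\gamma(F)=[\min F,\max F]\sm F$. If $\gamma(F)$ is compatible
with $\psi$, then $\psi$ respects~$F$.

\begin{lem}\label{lem:gaps}
Let $D\geq3$. If $\gamma(F)$ and $\gamma(G)$ are not separated, then $F$ and $G$ contain opposite
halves of a $(D+2)$-set.
\end{lem}

\begin{proof}
There are $w_1<\dots<w_D$ and a sequence $F_0,\dots,F_{D+1}$, alternating between $F$ and $G$, with
$w_i\notin\gamma(F_i)$ and $w_i\in\gamma(F_{i\pm1})$. For $1<i<D$, the element $w_i$ lies between two
elements of $\gamma(F_i)$, so $w_i\in F_i$. Since $w_2\in\gamma(F_1)$, the element
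$\max(w_1,\min F_1)$ belongs to $F_1$ and is smaller than $w_2$. The other end is symmetric. Thus
\begin{gather*}
 \min F_0<\max(w_1,\min F_1)<w_2<\dots<w_{D-1}<\min(w_D,\max F_D)<\max F_{D+1}
\end{gather*}
is the required set.
\end{proof}

\begin{prop}\label{prop:low}
Let $n\in\{2,3\}$. Every covering relation of $T(N+2,n+2)$ is the image under $\kappa$ of a covering
relation of $B(N,n)$.
\end{prop}

\begin{proof}
Let $\Delta'$ arise from $\Delta$ by the flip at $Z$, and let $Y=Z^\circ$. Consider the sets
$\gamma(F)$, where $F$ is a common face of $\Delta$ and $\Delta'$, and the sets
$\gamma(Z\sm H)=\gamma(Z)\cup H$, where $H\subset Y$. Every proper subset of $Z$ is a face of $\Delta$
or of $\Delta'$. By Lemma~\ref{lem:gaps}, each set of the first kind is therefore separated from all
sets of both kinds. Two sets of the second kind are separated unless they belong to $H=Y^+$ and
$H=Y^-$. We discard the one with $H=Y^+$ and obtain $\psi$ from~\eqref{purity}. Then $\psi(Y)=-$.

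Let $x\in Y$ and $y\in[N]\sm Y$. There are two choices of $H$ for which $\gamma(Z)\cup H$ alternates on
$(Y\sm x)\cup y$, and at least one of them has been kept. So $\eps_{Y\sm x}(y)=+$ if and only if
$y\in\gamma(Z)$. Thus~\eqref{flippable} holds, and changing the sign of $Y$ yields a signotope
$\psi'$. A set of the first kind is separated from both sets $\gamma(Z)\cup Y^\pm$. Hence it does not
alternate on $Y$, and it is also compatible with $\psi'$.

By Lemma~\ref{lem:crit}(b), $\kappa(\psi)$ and $\kappa(\psi')$ contain all common maximal simplices
of $\Delta$ and $\Delta'$. The remaining region is $C(Z,D)$, so each of them is $\Delta$ or $\Delta'$.
Since $\tilde\psi(Z)=-$ and $\tilde\psi'(Z)=+$, Lemma~\ref{lem:faces}(b) gives $\kappa(\psi)=\Delta$
and $\kappa(\psi')=\Delta'$.
\end{proof}

Every element of $T(N+2,n+2)$ takes part in a covering relation, so Theorem~\ref{thm:main}(b)
follows.

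\section{Triangulations without a lifting}
\label{sec:obs}
Let $D\geq5$ and $N\geq2D+1$. We shift all labels so that $I$ starts at $-D-1$. The shifted copy of
$[N]$ then contains $[-D,D]$. Write $D=2m+1$ or $D=2m+2$, and fix odd integers
\begin{gather*}
 r,s\geq3,\qquad r+s=2m+2 .
\end{gather*}
This is possible because $m\geq2$. We consider the four sets
\begin{gather}\label{four}
 \sE,\qquad \sO_r,\qquad -\sO_s,\qquad -\sE,
\end{gather}
where
\begin{gather*}
 \sE=\{v\in[-D-1,0]\colon v\text{ even}\},\qquad
 \sO_r=\{v\in[-D-1,r]\colon v\text{ odd},\ v\neq-1\}.
\end{gather*}
Section~\ref{subsec:contr} shows that no signotope respects all of them. Sections~\ref{subsec:odd}
and~\ref{subsec:even} show that they are nevertheless faces of one triangulation. The idea of
letting two distant constraints collide was suggested by Ziegler's example showing that $B(8,3)$
is not ordered by inclusion~\cite{Zie}.

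\begin{exam}\label{ex:five}
For $D=5$ we have $r=s=3$. In the original labels $0,\dots,12$, the four sets are
\begin{gather*}
 \{0,2,4,6\},\qquad\{1,3,7,9\},\qquad\{3,5,9,11\},\qquad\{6,8,10,12\}.
\end{gather*}
\end{exam}

\subsection{The obstruction}
\label{subsec:contr}

\begin{prop}\label{prop:obstruction}
No signotope $\psi$ of rank $D$ on $[-D,D]$ respects the four sets~\eqref{four}.
\end{prop}

\begin{proof}
Suppose $\psi$ does. Consider the $D$-sets
\begin{gather*}
 Y_t=[t-D,-1]\cup[1,t]\quad(0\leq t\leq D),\qquad X_t=[t-D-1,-2]\cup[1,t]\quad(1\leq t\leq r).
\end{gather*}
Since $Y_0\sm\sE=Y_0^+$, we have $\psi(Y_0)=+$. Consecutive elements of $X_t$ have opposite parity,
and $X_t\sm\sO_r$ consists of the even ones. So $\psi(X_t)=(-1)^t$. Removing from $Y_{t-1}\cup t$ its
smallest element, the element $-1$, and its largest element, we find that
\begin{gather*}
 \psi(Y_t),\quad\psi(X_t),\quad\psi(Y_{t-1})
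\end{gather*}
occur in this order in a packet sequence. By induction on $t$, the last two are opposite, and hence
\begin{gather}\label{walk}
 \psi(Y_t)=(-1)^t,\qquad0\leq t\leq r.
\end{gather}
The signotope $\psi^*(W)=(-1)^{D-1}\psi(-W)$ respects $\sE$ and $\sO_s$. So it
satisfies~\eqref{walk} for $0\leq t\leq s$, in particular for $t=D-r$. Since $-Y_{D-r}=Y_r$, this means
$\psi(Y_r)=(-1)^{D-1}(-1)^{D-r}=(-1)^{r+1}$, contradicting~\eqref{walk}.
\end{proof}

\subsection{Odd dimensions}
\label{subsec:odd}
Let $D=2m+1$. The intervals $L=[-D-1,r]$ and $R=[-s,D+1]$ meet in $M=[-s,r]$, which has exactly $D+2$
elements. We construct signotopes on $L$ and on $R$ and glue them along $M$. Counting gives
\begin{gather}\label{count}
 |\{v\in\sE\colon v>-s\}|=\tfrac12(s+1)\leq m,\qquad|\{v\in\sO_r\colon v>-s\}|=m .
\end{gather}

\begin{lem}\label{lem:left}
There is a signotope $\Psi_{r,s}$ of rank $D+2$ on $L$ that supports $\sE$ and $\sO_r$, and has the
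value $-$ on $M$ and on all sets $z\cup(M\sm i)$ with $z<-s$, $i\in M$ and $i\leq0$.
\end{lem}

\begin{proof}
For small $\delta>0$, let $t_{-1}=-\delta^2$, and $t_v=v$ for $v\neq-1$. The polynomial
\begin{gather*}
 P(t)=(\delta^2-t)\prod_{j=2}^{D}\big(t+j+\tfrac12\big)
\end{gather*}
has degree $D$. Its value at $t_v$ has sign $(-1)^v$ for $-D-1\leq v\leq-2$, is positive and of order
$\delta^2$ for $v\in\{-1,0\}$, and is negative for $v\geq1$. Define $h$ on $L$ by
\begin{gather*}
 h(v)=P(t_v)\ \text{ on }\sE,\qquad h(v)=0\ \text{ on }\sO_r,\qquad
 h(v)=\delta\ \text{ on }\{-1,2,4,\dots,r-1\}.
\end{gather*}
For small $\delta$, the functions $h(v)$ and $h(v)-P(t_v)$ are nonnegative, with zero sets $\sO_r$ and
$\sE$, respectively. For a $(D+2)$-set $Z\subset L$, consider the divided difference
\begin{gather*}
 [Z]h=\sum_{v\in Z}\frac{h(v)}{\prod_{w\in Z\sm v}(t_v-t_w)} .
\end{gather*}
Its coefficients are positive on $Z^+$ and negative on $Z^-$, and it vanishes on polynomials of degree
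at most $D$. Set $\Psi_{r,s}(Z)=+$ if $[Z]h<0$, and $\Psi_{r,s}(Z)=-$ otherwise. For fixed $X$, the
number $[X\sm x]h=[X]\big((t-t_x)h\big)$ is an affine function of $t_x$. So $\Psi_{r,s}$ is a signotope.

Let $F$ be $\sE$ or $\sO_r$, and $Z^\sigma\subset F$. We compute $[Z]h$ using the nonnegative function
with zero set $F$. Only $Z^{-\sigma}$ contributes, and its contribution is nonzero because
$|F|\leq D+1$. Hence $\Psi_{r,s}(Z)=\sigma$.

Finally, let $Z$ be one of the sets named in the lemma. We show $[Z]h>0$ for small $\delta$. If $Z$
contains $-1$ and $0$, then $-1\in Z^+$, since it is followed by $r+1$ elements. Its term is positive
and of order $\delta^{-1}$, while all other terms are bounded. Otherwise $Z=z\cup(M\sm i)$ with
$i\in\{-1,0\}$. As $\delta\to0$, the coefficients then have finite nonzero limits, and $h(v)\to0$
except at the even $v\leq-2$, where the limit is positive. The even elements of $[-s,-2]$ lie in
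$Z^+$, and so does $z$, because $|Z|$ is odd. Since $-2\in Z$, the limit of $[Z]h$ is positive.
\end{proof}

Let $U_L$ be the family of sets on which $\Psi_{r,s}$ is $+$. Let $U_R$ be the family of sets $-Z$
with $\Psi_{s,r}(Z)=+$. Its members lie in $R$. Lemma~\ref{lem:left} shows that
$M\notin U_L\cup U_R$ and that, for $i\in M$,
\begin{gather}\label{key}
 z\cup(M\sm i)\in U_L,\ z<-s\ \Longrightarrow\ i\geq1,\qquad
 (M\sm i)\cup z\in U_R,\ z>r\ \Longrightarrow\ i\leq-1.
\end{gather}
Define $\Psi$ on the $(D+2)$-subsets of $[-D-1,D+1]$ to be $+$ on $U_L\cup U_R$, and $-$ elsewhere.

\begin{prop}\label{prop:odd}
$\Psi$ is a signotope, and it supports the four sets~\eqref{four}.
\end{prop}

\begin{proof}
Suppose a $(D+3)$-set $X$ contains $Z_1\in U_L$ and $Z_2\in U_R$. Neither equals $M$, so there are
$z\in Z_1$ with $z<-s$, and $z'\in Z_2$ with $z'>r$. Then $Z_1=X\sm z'$, $Z_2=X\sm z$, and
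$X\sm\{z,z'\}=M\sm i$ for some $i$. This contradicts~\eqref{key}. By symmetry, we may thus assume that
$X$ contains no member of $U_R$. If $X\subset L$, its packet sequence is that of $\Psi_{r,s}$. If not,
only the last entry can be $+$. So $\Psi$ is a signotope.

Let $F$ be $\sE$ or $\sO_r$. If $Z^+\subset F$, then $\max Z\leq r$, so $Z\subset L$ and $Z\in U_L$.
If $Z^-\subset F$, then $Z\notin U_L$. Moreover, $F$ then has $m+1$ elements greater than $\min Z$,
so $\min Z<-s$ by~\eqref{count}, and $Z\notin U_R$. The other two sets follow by reflection, which
preserves the signs of halves because $|Z|$ is odd.
\end{proof}

\subsection{Even dimensions}
\label{subsec:even}
Let now $D=2m+2$. We keep $\Psi$, $L$, $R$ and $M$ from dimension $2m+1$, so that $\Psi$ has rank
$D+1$ and is defined on $V=[-D,D]$. Let $\alpha=-D-1$ and $\beta=D+1$. In comparison with dimension
$2m+1$, the sets $\pm\sE$ are unchanged, $\sO_r$ gains $\alpha$, and $-\sO_s$ gains $\beta$.

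For a $D$-set $Y\subset V$, we define
\begin{gather*}
 S(Y)=\begin{cases}
 -&\text{if }\min Y<-s,\ \text{ or }Y=M\sm i\text{ with }i\geq1,\\
 +&\text{if }\min Y\geq-s\text{ and }\max Y>r,\ \text{ or }Y=M\sm i\text{ with }i\leq0.
 \end{cases}
\end{gather*}
For a $(D+2)$-set $X\subset[\alpha,\beta]$, we define
\begin{gather*}
 \Psi'(X)=\begin{cases}
 \Psi(X\sm\min X)&\text{if }\beta\notin X,\\
 -\Psi(X\sm\beta)&\text{if }\beta\in X,\ \alpha\notin X,\\
 S(X^\circ)&\text{if }\alpha,\beta\in X.
 \end{cases}
\end{gather*}

\begin{prop}\label{prop:even}
$\Psi'$ is a signotope, and it supports the four sets~\eqref{four}.
\end{prop}

\begin{proof}
On a $(D+3)$-set without $\beta$, the packet sequence of $\Psi'$ is one of $\Psi$ with the first entry
doubled. On a set with $\beta$ but without $\alpha$, it has the form $-a_0,\dots,-a_{D+1},a_0$, where
$a_0,\dots,a_{D+1}$ is a packet sequence of $\Psi$. Both change sign at most once. On
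$\alpha\cup Z\cup\beta$, with $Z=\{z_0<\dots<z_D\}\subset V$, it is
\begin{gather*}
 -\Psi(Z),\ S(Z\sm z_0),\ \dots,\ S(Z\sm z_D),\ \Psi(Z).
\end{gather*}
It suffices to show that the middle part is either constant, or passes once from $+$ to $-$ while
$\Psi(Z)=-$.
\begin{itemize}\itemsep=0pt
\item If $Z$ has at least two elements below $-s$, the middle part is constant.
\item If $Z$ has exactly one, only the first entry can be $+$. In that case either $\max Z>r$, so that
$Z$ lies neither in $L$ nor in $R$, or $Z=z_0\cup(M\sm i)$ with $i\leq0$. Both give $\Psi(Z)=-$.
\item If $Z\subset R$ has at least two elements above $r$, the middle part is constant.
\item If $Z\subset R$ has exactly one, only the last entry can be $-$. In that case
$Z=(M\sm i)\cup z_D$ with $i\geq1$, and $\Psi(Z)=-$ by~\eqref{key}.
\item If $Z=M$, the middle part passes once from $+$ to $-$, and $\Psi(M)=-$.
\end{itemize}
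So $\Psi'$ is a signotope.

Let $F$ be one of the four sets and $X^\sigma\subset F$. We know that $\Psi$ supports $F\cap V$. If
$\beta\notin X$, then $(X\sm\min X)^\sigma\subset F\cap V$. If $\beta\in X$ and $\alpha\notin X$, then
$(X\sm\beta)^{-\sigma}\subset F\cap V$. In both cases $\Psi'(X)=\sigma$. Let finally
$X=\alpha\cup Y\cup\beta$, so that $\alpha\in X^-$ and $\beta\in X^+$. If $\sigma=-$, then $F=\sO_r$,
and $F$ has $m+1$ elements greater than $\min Y$. By~\eqref{count}, $\min Y<-s$, so $S(Y)=-$. If
$\sigma=+$, then $F=-\sO_s$ contains $\min Y$, so $\min Y\geq-s$. It also has $m+1$ elements smaller
than $\max Y$. The reflection of~\eqref{count} gives $\max Y>r$, so $S(Y)=+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Propositions~\ref{prop:odd} and~\ref{prop:even} provide a signotope of rank $D+2$ on $[-D-1,D+1]$ that
supports the four sets. We extend it to $I$ by the value $-$ on all sets with an element above $D+1$.
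In each new packet sequence only the last entry can be $+$, so the extension is a signotope. It still
supports the four sets, since none of them contains the positive half of a new set. By
Lemma~\ref{lem:faces}(b), they are faces of the associated triangulation. If this were $\kappa(\psi)$,
then $\psi$ would respect them by Lemma~\ref{lem:crit}(a), contrary to
Proposition~\ref{prop:obstruction}.
\end{proof}

\section{Polygon equations as reductions of simplex equations}
\label{sec:eqs}
We use the linear version of the equations of~\cite{DMH}, in which all spaces and maps carry their own
labels, and we suppress permutations of tensor factors. The $(N-1)$-simplex equation involves spaces
$\cV_J$, $J\in\binom{[N]}{N-2}$, and endomorphisms $\cR_K$ of $\bigotimes_{x\in K}\cV_{K\sm x}$,
$K\in\binom{[N]}{N-1}$. It equates their compositions along the two maximal chains of $B(N,N-2)$.
The $(N+2)$-gon equation involves spaces $\cU_\tau$, $\tau\in\binom IN$, and maps
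\begin{gather*}
 \cT_Z\colon\ \bigotimes_{z\in Z^+}\cU_{Z\sm z}\longrightarrow\bigotimes_{z\in Z^-}\cU_{Z\sm z},
 \qquad Z\in\binom I{N+1}.
\end{gather*}
It equates their compositions along the two maximal chains of $T(N+2,N)$.

Let $N\geq3$, and let such spaces $\cU_\tau$ and maps $\cT_Z$ be given. For each $J$ there are four
sign functions $\eps$ on $[N]\sm J$. Let $\cV_{J,\eps}=\cU_\tau$ if the rule~\eqref{rule} assigns a
simplex $\tau$ to $J$ and $\eps$, and let $\cV_{J,\eps}$ be the ground field otherwise. Set
$\cV_J=\bigoplus_\eps\cV_{J,\eps}$.

The set $K=[N]\sm k$ labels one covering relation on each maximal chain of $B(N,N-2)$. The two have
opposite signs $e(k)$ in~\eqref{flippable}. Through the functions $\eps_{K\sm x}$, each of them selects
an initial and a final summand of $\bigotimes_{x\in K}\cV_{K\sm x}$. By the proof of
Proposition~\ref{prop:kappa}(b), the simplices of these two summands are equal, or are related by a
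flip at some $Z$. We let $\cR_K$ map the initial to the final summand by the identity or by $\cT_Z$,
respectively. On all remaining summands we set $\cR_K=0$.

\begin{prop}
The maps $\cR_K$ satisfy the $(N-1)$-simplex equation if and only if the maps $\cT_Z$ satisfy the
$(N+2)$-gon equation.
\end{prop}

\begin{proof}
Each $\cR_{[N]\sm k}$ is a sum of two terms, distinguished by $e(k)$. We expand one side of the simplex
equation. Let $\cR_{[N]\sm j}$ act before $\cR_{[N]\sm k}$. They share the factor $\cV_J$,
$J=[N]\sm\{j,k\}$, on which no other map acts. Both terms of the first map have the same output sign at
$k$, and this determines $e(k)$. Both terms of the second map have the same input sign at $j$, and this
determines $e(j)$. Hence only the product of the terms belonging to the respective maximal chain
survives.

Both sides therefore vanish outside the summand selected by the minimal element of $B(N,N-2)$. They map
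it to the summand selected by the maximal element, by composing the $\cT_Z$ along the images of the two
chains under $\kappa$. By Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:kappa}(b), these images
are the two maximal chains of $T(N+2,N)$.
\end{proof}

\begin{rem}
Here the orders of the two equations differ by three. They differ by one in~\cite{DMH}, and by one or
two in~\cite{MM}, where a dual solution and a mixed equation are needed. Our maps $\cR_K$ depend on $K$
and are not invertible, however. So they do not generalize Kashaev's passage from the pentagon to the
Yang--Baxter equation~\cite{Kas}, a problem raised in~\cite{MM}.
\end{rem}

\section{Conclusions}
\label{sec:concl}
The red and blue parts of $B(N,n)$ extend to the full Tamari order $T(N+2,n+2)$ and its dual precisely
when $n\leq3$ or $N\leq2n+2$. Both bounds are visible in the counterexample, which needs two disjoint
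$(n+1)$-sets with a point between them, and $n\geq4$ in order to choose $r,s\geq3$. In the remaining
cases, Lemma~\ref{lem:crit} expresses membership in the image of $\kappa$ as an extension problem for
signotopes. We do not know whether, for fixed $n$, finitely many forbidden configurations
like~\eqref{four} describe this image.

\appendix
\section{The two higher Stasheff--Tamari orders}
\label{app}
For triangulations of $C(V,D)$, Edelman and Reiner~\cite{ER} write $\Delta\leq_2\Delta'$ if the lift of
$\Delta$ to $C(V,D+1)$ is nowhere above that of $\Delta'$. They conjectured that this order coincides
with the order $\leq$ generated by flips, and this is the main theorem of~\cite{W2}. The following
consequence of Section~\ref{sec:obs} contradicts that statement, so we give its proof in full.

\begin{prop}
There are triangulations $\Delta,\Delta'$ of $C([11],5)$ with $\Delta\leq_2\Delta'$ but
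$\Delta\not\leq\Delta'$.
\end{prop}

\begin{proof}
We write $A=10$ and $B=11$, and say that a triangle and a tetrahedron \emph{cross} if they are the halves
of a $7$-set. Take the triangulation with the faces of Example~\ref{ex:five}, and identify $0$ with $1$
and $12$ with $11$. By Lemma~\ref{lem:faces}(c), we obtain a triangulation $\Delta$ with faces $246$,
$68A$, $1379$ and $359B$.

The maximal triangulation consists of the simplices $\{1,i,i+1,j,j+1,B\}$. Let $\Delta'$ arise from it
by reversing the flips at $123456B$ and $16789AB$. The only triangles of $\Delta'$ that are halves of
$7$-sets are $246$ and $68A$. If $\Delta$ were above $\Delta'$ at some point, the difference of the
barycentric coordinates would be an affine dependence with positive sixth moment. Decomposing it into
minimal dependences with conforming signs, we would find $Z$ such that $Z^+$ is a face of $\Delta$ and
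$Z^-$ is a face of $\Delta'$. But then $Z^-$ would also be a face of $\Delta$. So $\Delta\leq_2\Delta'$.

A flip removes exactly one triangle and creates none. Let $\Gamma\geq\Delta$ have the faces $246$ and
$68A$. The triangles $4wA$, $6\leq w\leq8$, cross $359B$, so they are not faces of $\Gamma$. Using
Lemma~\ref{lem:faces}(a), we obtain three implications for faces of $\Gamma$.
\begin{enumerate}\itemsep=0pt
\item[(i)] \emph{$359$ implies $249$.} Otherwise there is a face $13wx$ with $5\leq w\leq8$ and
$x\geq A$. For $w=5$ it crosses $246$. For $w\geq6$, identify $6,7,8$ with each other, and $A$ with $B$.
This gives a triangulation $\Delta(\Phi)$ of $C([8],5)$ with faces $357$, $1368$ and $246$. Then $\Phi$
has the values $-,+,-$ on $[8]\sm1$, $[8]\sm5$, $[8]\sm8$, which is impossible.
\item[(ii)] \emph{$359$ and $38A$ imply $35A$.} A face $u4wB$ with $u\leq2$ crosses $359$ if
$6\leq w\leq8$, and crosses $38A$ if $w=9$.
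\item[(iii)] \emph{$35A$ implies $359$.} A face $u4wx$ with $u\leq2$ and $6\leq w\leq8$ contains $4wA$
if $x=A$, and crosses $35A$ if $x=B$.
\end{enumerate}
The images of these implications under $v\mapsto12-v$ hold as well. They show that $\Delta$ contains the
six triangles $249$, $359$, $35A$, $38A$, $379$, $279$, and that in $\Gamma$ each of them is implied by the
other five. So no sequence of flips that starts at $\Delta$ and keeps $246$ and $68A$ can remove one of
them. Since $\Delta'$ contains none of the six, $\Delta\not\leq\Delta'$.
\end{proof}

\begin{rem}
For a check that does not depend on Section~\ref{sec:obs}, one may take for $\Delta$ the following $42$
simplices, where a dot denotes the union with each listed set:
\begin{gather*}
 1\cdot\{36789,34678,34689,45678,45689\},\qquad B\cdot\{34569,34678,34689,45678,45689\},\\
 12\cdot\{3456,3469,4569,3679,3789\},\qquad AB\cdot\{3459,3569,3678,3689,6789\},\\
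 234569,\qquad 36789A,\qquad 2A\cdot\{3459,3569,3679,3789\},\qquad 129A\cdot\{34,45,56,67,78\},\\
 23AB\cdot\{45,56,67,78,89\},\qquad 12AB\cdot\{34,45,56,67,78,89\}.
\end{gather*}
Rambau and Santos~\cite{RS} found triangulations of this polytope with exceptionally few flips, and the
one above may well be among them.
\end{rem}

\end{document}
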